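\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\newcommand{\dd}{\,dV_g}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp estimates for exponentially harmonic functions]
{Sharp gradient estimates and rigidity\\
for exponentially harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

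\begin{document}

\begin{abstract}
Let \(u\) be a positive exponentially harmonic function on a geodesic
ball \(B_R(p)\) on which \(\Ric_g\geq-Kg\), and put \(\tau=u(p)/R\).
We prove that, at \(p\),
\[
|\nabla u|+\tfrac13|\nabla u|^3
\leq\sqrt{(n-1)K}\,u+\tfrac13\tau^3+C_n\tau\log(2+\tau).
\]
In particular, the Cheng--Yau estimate holds. The first two terms on
the right are optimal, and the logarithm cannot be deleted, even on
surfaces of positive curvature. For entire solutions we obtain the
optimal gradient bound and its equality case. When \(\Ric_g\geq0\), we
show that the one-sided linear growth rate of a solution equals the
supremum of its gradient.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, \((M^n,g)\) denotes a connected, complete Riemannian
manifold of dimension \(n\geq2\) with empty boundary. A \(C^2\) function
is \emph{exponentially harmonic} when it is a critical point of
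\(\int e^{|\nabla u|^2/2}\dd\), that is, when
\begin{equation}\label{eq:eh}
\divg\!\left(e^{|\nabla u|^2/2}\nabla u\right)=0,
\qquad\text{or equivalently}\qquad
\Delta u+\nabla^2u(\nabla u,\nabla u)=0.
\end{equation}
Such functions are smooth by Schauder theory. The equation is not
homogeneous, and its ellipticity ratio \(1+|\nabla u|^2\) is unbounded.
Given \(K\geq0\), we write
\[
b=\sqrt{(n-1)K}.
\]

The model for gradient estimates under the condition \(\Ric_g\geq-Kg\)
is the inequality
\begin{equation}\label{eq:CY}
|\nabla u(p)|\leq C_n\left(\frac1R+\sqrt K\right)u(p)
\end{equation}
of Cheng--Yau \cite{CY} for positive harmonic functions on \(B_R(p)\).
For entire solutions the optimal bound is \(|\nabla u|\leq bu\); see
Li--Wang \cite{LW}, and Munteanu \cite{Mun} for a local form. For
\(p\)-harmonic functions, \eqref{eq:CY} is due to Kotschwar--Ni
\cite{KN} under a sectional curvature bound and to Wang--Zhang
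\cite{WZ} under a Ricci bound. Sung--Wang \cite{SW} proved the optimal
global estimate in the latter setting. Shen--Zhu \cite{SZ} treated more
general operators of bounded ellipticity ratio. Sharp comparisons with
one-dimensional solutions were obtained by Andrews--Xiong \cite{AX} for
bounded solutions of isotropic equations, and recently by Hao--Wang
\cite{HW} and Han--Sun--Wang--Zhang \cite{HSWZ} for \(p\)-Laplace
equations with a source.

The study of \eqref{eq:eh} goes back to Eells--Lemaire \cite{EL}. The
Liouville theorems of Hong \cite{Hong} and Wu--Ruan--Yang \cite{WRY}
require a lower bound for the sectional curvature. Jin--Zhang \cite{JZ}
assumed only \(\Ric_g\geq-Kg\). For a solution on \(B_{4R}(p)\) and
\(x\in B_R(p)\), they proved
\begin{equation}\label{eq:JZ1}
|\nabla u(x)|\leq C_n\left(\frac1R+\sqrt K\right)\osc_{B_{4R}(p)}u
\end{equation}
and, if \(u\geq0\),
\begin{equation}\label{eq:JZ2}
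|\nabla u(x)|\leq C_n\,t^{1/j}e^{t^2/(2j)},\qquad
t=\left(\frac1R+\sqrt K\right)u(x),\quad j=\max\{n-1,2\}.
\end{equation}
They deduced that solutions of one-sided sublinear growth are constant
when \(\Ric_g\geq0\). The bound \eqref{eq:JZ2} is much weaker than
\eqref{eq:CY} both for small and for large \(t\).

Our main result replaces \eqref{eq:JZ1} and \eqref{eq:JZ2} by an
estimate whose leading terms are exact. It involves the function
\[
G(s)=s+\frac{s^3}3,\qquad s\geq0.
\]

\begin{theorem}\label{thm:main}
Suppose that \(\Ric_g\geq-Kg\) on \(B_R(p)\), where \(K\geq0\). Let
\(u>0\) be exponentially harmonic on \(B_R(p)\), and put
\(\tau=u(p)/R\). Then
\begin{equation}\label{eq:main}
G(|\nabla u(p)|)\leq
\sqrt{(n-1)K}\,u(p)+\frac{\tau^3}3+C_n\,\tau\log(2+\tau),
\end{equation}
where \(C_n\) depends only on \(n\).
\end{theorem}

The coefficient \(1/3\) cannot be lowered, because an affine function
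on \(\R^n\) can have \(|\nabla u|=\tau\) for any \(\tau>0\). The
curvature term is attained at every height, by
Theorem~\ref{thm:global} below. For \(K=0\) and large \(\tau\), the
theorem gives \(|\nabla u(p)|\leq\tau+C_n\tau^{-1}\log\tau\).

\begin{corollary}\label{cor:CY}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:linear}
|\nabla u(p)|\leq C_n\frac{u(p)}R
+\min\left\{bu(p),\,(3bu(p))^{1/3}\right\},
\end{equation}
and \(\sup_{B_{R/2}(p)}u\leq e^{C_n+bR}\inf_{B_{R/2}(p)}u\).
\end{corollary}

Thus \eqref{eq:CY} holds for exponentially harmonic functions. Applied
to \(u-\inf u+\varepsilon\), it implies both \eqref{eq:JZ1} and
\eqref{eq:JZ2}. The examples just mentioned show that, for all values
of \(u(p)\), \(R\) and \(K\), the bound \eqref{eq:linear} is optimal up
to a factor depending only on \(n\).

One-dimensional and radial solutions suggest that the last term in
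\eqref{eq:main} should be \(C_n\tau\). This is false.

\begin{theorem}\label{thm:example}
For every \(C>0\) there are a metric of positive curvature on \(S^2\),
a ball \(B_R(p)\), and an exponentially harmonic function \(u>0\) on
this ball such that
\[
G(|\nabla u(p)|)>\frac{\tau^3}3+C\tau,\qquad \tau=\frac{u(p)}R.
\]
\end{theorem}

Products with \(\R^{n-2}\) give examples with \(\Ric_g\geq0\) in every
dimension. So the last term of \eqref{eq:main} must contain an
unbounded factor. We do not determine whether the logarithm can be
replaced by a function of slower growth.

We turn to entire solutions. For \(K>0\), define \(q_*\) and \(\phi_*\)
on \(\R\) by
\begin{equation}\label{eq:model}
q_*e^{q_*^2/2}=e^{bt},\qquad \phi_*=G(q_*)/b.
\end{equation}
Then \(\phi_*'=q_*\), and \(\phi_*\) maps \(\R\) onto \((0,\infty)\).

\begin{theorem}\label{thm:global}
Suppose that \(\Ric_g\geq-Kg\) on \(M\), where \(K>0\). Every positive
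exponentially harmonic function on \(M\) satisfies
\begin{equation}\label{eq:global}
|\nabla u|+\frac13|\nabla u|^3\leq\sqrt{(n-1)K}\,u.
\end{equation}
Equality holds at some point if and only if, up to isometry,
\[
(M,g)=\left(\R\times N,\ dt^2+e^{-2bt/(n-1)}g_N\right),
\qquad u=\phi_*(t),
\]
with \(N\) complete and \(\Ric_{g_N}\geq0\). In that case it holds
everywhere.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:global} says that \(\phi_*^{-1}(u)\) is
\(1\)-Lipschitz. Since \(\phi_*(t)\sim(2bt)^{3/2}/(3b)\) as
\(t\to\infty\), positive entire solutions grow at most like
\(d(p,\cdot)^{3/2}\). Positive harmonic functions, by contrast, can
grow exponentially.
\end{remark}

When \(K=0\), the Liouville theorem of \cite{JZ} becomes the vanishing
case of an identity.

\begin{theorem}\label{thm:liouville}
Suppose that \(\Ric_g\geq0\) on \(M\), and let \(u\) be exponentially
harmonic on \(M\). For every \(p\in M\),
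\[
\lim_{R\to\infty}\frac{u(p)-\inf_{B_R(p)}u}R
=\lim_{R\to\infty}\frac{\sup_{B_R(p)}u-u(p)}R
=\sup_M|\nabla u|\in[0,\infty].
\]
\end{theorem}

The main step in the proofs uses little about \eqref{eq:eh}. Let
\(\Lambda\in C^1(0,\infty)\) satisfy, for some \(\theta>0\),
\begin{equation}\label{eq:structure}
\Lambda(s)\geq\frac1\theta,\qquad
|s\Lambda'(s)|\leq\theta\Lambda(s)^2.
\end{equation}
By a solution of
\begin{equation}\label{eq:general}
\Delta u+\bigl(\Lambda(|\nabla u|)-1\bigr)\nabla^2u(\nu,\nu)=0,
\qquad \nu=\frac{\nabla u}{|\nabla u|},
\end{equation}
we mean a \(C^1\) function that is \(C^2\) and satisfies
\eqref{eq:general} on the set \(\{\nabla u\neq0\}\). The equation
\(\divg(a(|\nabla u|)\nu)=0\) has this form with
\(\Lambda(s)=sa'(s)/a(s)\). For \eqref{eq:eh} we have
\(\Lambda=1+s^2\) and \(\theta=1\). The class also contains the
\(p\)-Laplacian and \(a(s)=s\exp(\exp s^2)\).

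\begin{theorem}\label{thm:general}
Assume \eqref{eq:structure}, and suppose that \(\Ric_g\geq-Kg\) on
\(B_R(p)\). Let \(u>0\) solve \eqref{eq:general} on \(B_R(p)\), and put
\(\tau=u(p)/R\). There is \(C=C(n,\theta)\) such that either
\(|\nabla u(p)|\leq C\tau\) or
\[
\int_{C\tau}^{|\nabla u(p)|}\Lambda(s)\,ds\leq\sqrt{(n-1)K}\,u(p).
\]
\end{theorem}

The proof does not use Moser iteration, on which \cite{WZ,JZ} rely. It
builds on the doubling of variables of Ishii--Lions \cite{IL} and on
the two-point method of \cite{AX}. A cutoff placed at one of the two
points would bring in the Hessian of a distance function, which the
Ricci curvature does not control. We place the cutoff at a third point,
kept away from the other two, where only its Laplacian appears. The
result is a quantitative maximum principle. It plays the same role as
\cite[Lemma~2.2]{HW}, but needs no upper bound for the ellipticity
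ratio. For large gradients we combine it with a radial barrier of the
kind used in \cite[Lemma~5.1]{JZ}.

Section~\ref{sec:three} contains the three-point maximum principle, and
Section~\ref{sec:comparison} derives from it a comparison with radial
profiles. Theorem~\ref{thm:general} and Corollary~\ref{cor:CY} are
proved in Section~\ref{sec:CY}, and Theorem~\ref{thm:main} in
Section~\ref{sec:sharp}. Entire solutions are treated in
Section~\ref{sec:entire}. The surfaces of Theorem~\ref{thm:example} are
constructed in Section~\ref{sec:example}.

\section{Profiles and a three-point maximum principle}\label{sec:three}

We write \(m=n-1\), so that \(K=b^2/m\). In
Sections~\ref{sec:three}--\ref{sec:CY}, the letters \(c\) and \(C\)
stand for positive constants depending only on \(n\) and \(\theta\).
The symbol \(\Delta^\perp\) denotes the trace of the Hessian over
\(\nu^\perp\).

We use Laplacian comparison in the form of Calabi \cite{Calabi}. Let
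\(r=d(x,\cdot)\) and \(z\neq x\), and suppose that \(\Ric_g\geq-Kg\)
along a minimizing geodesic from \(x\) to \(z\). For every \(\delta>0\)
there is a smooth function \(\tilde r\geq r\) near \(z\) with
\begin{equation}\label{eq:calabi}
\tilde r(z)=r(z),\qquad |\nabla\tilde r|=1,\qquad
\Delta\tilde r(z)\leq b+\frac m{r(z)}+\delta.
\end{equation}

\subsection{Profiles}

Let \(A\) be a primitive of \(\Lambda(s)/s\). For \eqref{eq:eh} we take
\(A(s)=\log s+s^2/2\). By \eqref{eq:structure}, \(A\) is an increasing
diffeomorphism from \((0,\infty)\) onto \(\R\), and
\begin{equation}\label{eq:Lambda}
\left|\log\frac{\Lambda(s)}{\Lambda(s')}\right|
\leq\theta|A(s)-A(s')|,\qquad
\left|\frac1{\Lambda(s)}-\frac1{\Lambda(s')}\right|
\leq\theta\left|\log\frac s{s'}\right|.
\end{equation}
A \emph{profile} is a \(C^3\) function \(\phi\) on an interval with
\(\phi'>0\). We associate with it the functions
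\begin{equation}\label{eq:hGamma}
h=\bigl(A(\phi')\bigr)'=\frac{\Lambda(\phi')\phi''}{\phi'},
\qquad \Gamma=\frac{h^2}m-K-h'.
\end{equation}
If \(u=\phi(v)\) solves \eqref{eq:general} and \(q=|\nabla v|>0\), then
\begin{equation}\label{eq:v}
\Delta^\perp v=-\Lambda(q\phi')
\left(\nabla^2v(\nu,\nu)+\frac{q^2h}{\Lambda(\phi')}\right),
\end{equation}
where \(\phi'\) and \(h\) are evaluated at \(v\).

The rescaling \((g,u)\mapsto(D^{-2}g,u/D)\) preserves \(|\nabla u|\)
and the equation. It replaces \(K\), \(h\) and \(\Gamma\) by \(D^2K\),
\(Dh\) and \(D^2\Gamma\).

\subsection{The maximum principle}

The next lemma describes what happens when a gradient bound is almost
attained at the centre of a ball.

\begin{lemma}\label{lem:three}
There are \(\varepsilon_0\in(0,1)\) and \(C_0\geq1\), depending only on
\(n\) and \(\theta\), with the following property. Let
\(0<\varepsilon\leq\varepsilon_0\) and \(KD^2\leq1\). Suppose that
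\(\Ric_g\geq-Kg\) on \(B=B_{3D}(x_0)\), and let \(u=\phi(v)\) solve
\eqref{eq:general} on \(B\), with \(|\nabla v|\leq1\). Assume that
\(\phi\) is a profile on \(I=[v(x_0)-4D,v(x_0)+4D]\) and that
\[
D|h|\leq1,\qquad D^2|h'|\leq1,\qquad D^2\Gamma\geq-\varepsilon
\qquad\text{on }I.
\]
Put \(L=\phi'(v(x_0))\). If \(\nabla u(x_0)\neq0\) and
\(A(|\nabla u(x_0)|)\geq A(L)-\varepsilon\), then:
\begin{enumerate}
\item[(i)] \(D^2\min_I\Gamma\leq C_0\varepsilon\);
\item[(ii)] there are \(x,y\in B\) such that
\[
d(x,y)\geq\frac D{C_0},\qquad
v(x)-v(y)\geq\left(1-\frac{C_0\varepsilon}{\Lambda(L)}\right)d(x,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that \(D=1\), and put
\(\mu=2e^\theta\varepsilon/\Lambda(L)\). Then \(\mu\leq C\varepsilon\).
By \eqref{eq:Lambda}, we have \(\Lambda\geq e^{-\theta}\Lambda(L)\) on
\([|\nabla u(x_0)|,L]\). Hence
\begin{equation}\label{eq:centre}
|\nabla v(x_0)|\geq e^{-\mu/2}\geq1-\mu/2.
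\end{equation}

\emph{Step 1: the auxiliary function.}
For points \(x,y,z\), write
\[
d_1=d(z,x),\qquad d_2=d(z,y),\qquad \ell=d_1+d_2,\qquad r=d(x_0,z).
\]
On the compact set where \(\ell\leq1\) and \(r\leq3/2\), consider
\[
Z=v(x)-v(y)-\Omega,\qquad \Omega=\ell-\mu P,\qquad
P=\ell(1-r^2)+\ell^{3/2}-4(d_1^2+d_2^2).
\]
Since \(|\nabla v|\leq1\), we have
\[
Z\leq\mu P\leq\mu\ell\bigl(1-r^2+\sqrt\ell-2\ell\bigr).
\]
So \(Z\leq0\) if \(\ell=0\), \(\ell=1\) or \(r=3/2\). Take
\(y=z=x_0\), and move \(x\) a short distance from \(x_0\) in the
direction of \(\nabla v\). By \eqref{eq:centre}, this gives \(Z>0\).
Thus \(Z\) has a positive maximum at a triple with \(0<\ell<1\) and
\(r<3/2\), which we now fix. As \(P\leq2\ell\),
\begin{equation}\label{eq:almost}
(1-2\mu)\ell\leq v(x)-v(y)\leq\ell.
\end{equation}

Both \(d_1\) and \(d_2\) are positive. Indeed, suppose that \(z=x\),
and move \(z\) a distance \(t\) towards \(y\) along a minimizing
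geodesic. Then \(\ell\) is unchanged, and \(P\) increases by at least
\((8-2r)\ell t-O(t^2)\). This contradicts maximality. The case \(z=y\)
is symmetric.

Denote derivatives of \(\Omega\) in \(d_1,d_2\) by subscripts. Then
\[
|\Omega_i-1|\leq C\mu,\qquad
\Omega_{ii}=\mu\left(8-\tfrac34\ell^{-1/2}\right).
\]
For small \(\varepsilon_0\), the function \(\Omega\) is increasing in
\(d_1\), \(d_2\) and \(r^2\). The maximum therefore persists if these
quantities are replaced by smooth upper bounds that agree with them at
the chosen triple.

\emph{Step 2: variations of the endpoints.}
Let \(\gamma_1\) and \(\gamma_2\) be unit speed minimizing geodesics
from \(z\) to \(x\) and to \(y\), with tangent fields \(\xi_1,\xi_2\).
The first variation of length gives
\[
\nabla v(x)=\Omega_1\xi_1,\qquad \nabla v(y)=-\Omega_2\xi_2.
\]
In particular, \eqref{eq:v} holds at \(x\) and at \(y\), with
\(q=\Omega_1\) and \(q=\Omega_2\) respectively. Sliding each endpoint
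along its own geodesic, we find
\[
\nabla^2v(\nu,\nu)\leq\Omega_{11}\ \text{ at }x,\qquad
\nabla^2v(\nu,\nu)\geq-\Omega_{22}\ \text{ at }y.
\]
At both points \(|A(\phi'(v))-A(L)|\leq3\), because \(|h|\leq1\). By
\eqref{eq:Lambda}, \(\Lambda(\phi')\) is comparable to \(\Lambda(L)\),
and
\[
\left|\frac{\Lambda(\phi')}{\Lambda(q\phi')}-1\right|
\leq C\Lambda(L)\mu\leq C\varepsilon.
\]
Consequently \(c\varepsilon\leq\mu\Lambda(q\phi')\leq C\varepsilon\).

Put \(t_0=v(y)+d_2\), and define
\[
h_1(t)=h(t_0+t)\ \text{ on }[0,d_1],\qquad
h_2(t)=-h(t_0-t)\ \text{ on }[0,d_2].
\]
Then \(h_2(d_2)=-h(v(y))\), and \eqref{eq:almost} gives
\(|h_1(d_1)-h(v(x))|\leq2\mu\). Inserting these facts in \eqref{eq:v},
we obtain
\begin{equation}\label{eq:ends}
\begin{split}
\Delta^\perp v(x)&\geq-h_1(d_1)+c\varepsilon\ell^{-1/2}-C\varepsilon,\\
-\Delta^\perp v(y)&\geq-h_2(d_2)+c\varepsilon\ell^{-1/2}-C\varepsilon.
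\end{split}
\end{equation}

\emph{Step 3: simultaneous variations.}
Set
\[
f_i(t)=\exp\left(-\frac1m\int_0^th_i\right),\qquad
J_i=\int_0^{d_i}\left(mf_i'^2+Kf_i^2\right)dt.
\]
Then \(e^{-1}\leq f_i\leq e\) and \(0\leq J_i\leq C\). With
\(\Gamma_1(t)=\Gamma(t_0+t)\) and \(\Gamma_2(t)=\Gamma(t_0-t)\), direct
differentiation gives
\[
mf_i'^2+Kf_i^2+(h_if_i^2)'=-\Gamma_if_i^2.
\]
Since \(h_1(0)+h_2(0)=0\), it follows that
\begin{equation}\label{eq:riccati}
\sum_{i=1}^2\left(J_i+h_i(d_i)f_i(d_i)^2\right)
=-\sum_{i=1}^2\int_0^{d_i}\Gamma_if_i^2\,dt.
\end{equation}

Let \(X\in T_zM\) be a unit vector. Let \(E_i\) be the parallel field
along \(\gamma_i\) whose initial value is the component of \(X\)
orthogonal to \(\xi_i\), and put
\[
X_i(t)=f_i(t)E_i(t)+\left(1-\frac t{d_i}\right)\ip X{\xi_i(0)}\xi_i(t).
\]
The two curves \(t\mapsto\exp_{\gamma_i(t)}(\alpha X_i(t))\) start at
the same point \(\exp_z(\alpha X)\). Their other endpoints move along
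geodesics with initial velocities \(f_i(d_i)E_i(d_i)\). Their lengths
\(L_i(\alpha)\) satisfy \(|L_i'(0)|\leq1\). When \(X\) runs through an
orthonormal basis, the second variation formula gives
\[
\sum_XL_i''(0)
=\int_0^{d_i}\left(mf_i'^2-f_i^2\Ric(\xi_i,\xi_i)\right)dt\leq J_i.
\]
By \eqref{eq:calabi}, \(r^2\) has a smooth upper support function \(w\)
at \(z\) with \(|\nabla w(z)|\leq3\) and \(\Delta w(z)\leq C\). (If
\(z=x_0\), take \(w=r^2\).) Replace \(d_i\) by \(L_i\) and \(r^2\) by
\(w\). The second derivative of \(\Omega\) at \(\alpha=0\) is then
\[
\sum_{i=1}^2\Omega_iL_i''
+\mu\left[-\tfrac34\ell^{-1/2}(L_1'+L_2')^2+8(L_1'^2+L_2'^2)
+2(L_1'+L_2')w'+\ell w''\right].
\]
We discard the first term in the bracket and sum over \(X\). Maximality
yields
\[
f_1(d_1)^2\Delta^\perp v(x)-f_2(d_2)^2\Delta^\perp v(y)
\leq J_1+J_2+C\mu.
\]
Together with \eqref{eq:ends} and \eqref{eq:riccati}, this gives
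\begin{equation}\label{eq:key}
c\varepsilon\ell^{-1/2}+\sum_{i=1}^2\int_0^{d_i}\Gamma_if_i^2\,dt
\leq C\varepsilon.
\end{equation}

Since \(\Gamma\geq-\varepsilon\), inequality \eqref{eq:key} forces
\(\ell\geq c\). Using \eqref{eq:key} once more, we get (i). A
minimizing geodesic from \(x\) to \(y\) stays in \(B\), so
\eqref{eq:almost} implies
\[
d(x,y)\geq v(x)-v(y)\geq(1-2\mu)\ell\geq(1-2\mu)d(x,y).
\]
This proves (ii).
\end{proof}

\section{A comparison estimate}\label{sec:comparison}

We now apply Lemma~\ref{lem:three}(i) to a family of profiles with a
pole. Put \(k=2m\). For \(\rho>0\), let
\[
H(\rho)=\frac b{1-e^{-b\rho/k}}\quad\text{if }b>0,\qquad
H(\rho)=\frac k\rho\quad\text{if }b=0.
\]
Then \(H>b\) and
\begin{equation}\label{eq:H}
H'=-\frac{H(H-b)}k,\qquad
\frac k\rho\leq H(\rho)\leq b+\frac k\rho,\qquad
H(\rho/2)\leq2H(\rho).
\end{equation}
Fix \(\sigma>0\). For \(T>0\), define a profile \(\phi_T\) on
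\((-\infty,T)\) by
\[
\phi_T(0)=0,\qquad
A(\phi_T'(t))=A(\sigma)+\int_0^tH(T-t')\,dt'.
\]
It is convex, and its slope increases from \(\sigma\) to \(\infty\) on
\([0,T)\). For this profile,
\begin{equation}\label{eq:gain}
h(t)=H(T-t),\qquad h'=\frac{h(h-b)}k,\qquad
\Gamma\geq\frac{h(h-b)}k.
\end{equation}
Thus \(\log(h-b)-A(\phi_T')/k\) is constant. At the point where
\(\phi_T'=s\geq\sigma\), the values of \(h\) and \(\phi_T\) are
therefore
\[
h_T(s)=b+(H(T)-b)e^{(A(s)-A(\sigma))/k},\qquad
W_T(s)=\int_\sigma^s\frac{\Lambda(r)}{h_T(r)}\,dr.
\]
We set \(W_T(s)=0\) for \(s\leq\sigma\). Observe that
\begin{equation}\label{eq:hT}
\partial_Th_T=-\frac{H(T)(h_T-b)}k,\qquad
\partial_sh_T=\frac{(h_T-b)\Lambda}{ks},\qquad h_T(\sigma)=H(T).
\end{equation}
Hence, for \(s>\sigma\),
\begin{equation}\label{eq:WT}
0<\partial_TW_T(s)
=H(T)\int_\sigma^s\frac{r\,\partial_rh_T(r)}{h_T(r)^2}\,dr
\leq s\left(1-\frac{H(T)}{h_T(s)}\right)
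\leq s\left(1-\frac b{h_T(s)}\right).
\end{equation}

\begin{proposition}\label{prop:comparison}
There is \(\kappa=\kappa(n,\theta)\in(0,1)\) such that, under the
hypotheses of Theorem~\ref{thm:general} and for every \(\sigma>0\),
\[
W_{\kappa R/2}(|\nabla u(p)|)\leq u(p).
\]
\end{proposition}

\begin{proof}
For \(x\in B_R(p)\), put
\[
T(x)=\sup\{T>0:W_T(|\nabla u(x)|)\leq u(x)\}.
\]
Since \(W_T(s)\to0\) as \(T\to0\), we have \(T(x)\in(0,\infty]\). If
\(T<T(x)\), then \(W_T(|\nabla u(x)|)<u(x)\), by \eqref{eq:WT} and the
positivity of \(u\). So \(T(\cdot)\) is lower semicontinuous.

We must show that \(T(p)\geq\kappa R/2\). Suppose not, and let \(x_0\)
minimize \(T(x)+\kappa\,d(p,x)\) on \(\overline{B_{3R/4}(p)}\). Then
\(d(p,x_0)<R/2\) and \(T_0:=T(x_0)<\kappa R/2\). Moreover,
\(s_0:=|\nabla u(x_0)|>\sigma\) and \(u(x_0)=W_{T_0}(s_0)\). Set
\[
h_0=h_{T_0}(s_0),\qquad \gamma=1-\frac b{h_0}\in(0,1],\qquad
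D=\frac1{20h_0},\qquad T_1=T_0-3\kappa D.
\]
Since \(h_0\geq H(T_0)\geq k/T_0\), we have \(D\leq T_0/40\). Therefore
\(T_1\geq T_0/2\) and \(B:=B_{3D}(x_0)\subset B_{3R/4}(p)\). By the
choice of \(x_0\),
\begin{equation}\label{eq:onB}
T(x)\geq T_0-\kappa\,d(x_0,x)>T_1\qquad\text{for }x\in B.
\end{equation}

For \(T\in[T_1,T_0]\), we have \(H(T)\leq2h_0\) by \eqref{eq:H}.
Integrating the first identity in \eqref{eq:hT} gives
\[
h_0-b\leq h_T(s_0)-b\leq2(h_0-b).
\]
Thus \(1-b/h_T(s_0)\leq2\gamma\), and \eqref{eq:WT} yields
\begin{equation}\label{eq:height}
0\leq u(x_0)-W_{T_1}(s_0)\leq6\kappa\gamma Ds_0.
\end{equation}

Let \(\phi=\phi_{T_1}\), and define \(t_1\) by \(\phi'(t_1)=s_0\). Then
\(h_0\leq h(t_1)\leq2h_0\), so \(T_1-t_1\geq k/(2h_0)\geq20D\). By
\eqref{eq:gain}, \(|(1/h)'|\leq1/2\) and \((\log(h-b))'\leq h/2\). On
the interval \(|t-t_1|\leq5D\), it follows that
\begin{equation}\label{eq:frozen}
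\frac89h_0\leq h\leq\frac83h_0,\qquad h-b\geq\frac23\gamma h_0,\qquad
D^2\Gamma\geq\frac\gamma{800k}.
\end{equation}
In particular \(Dh\leq1\) and \(D^2|h'|\leq1\) there. Also
\(KD^2\leq1\), because \(b<h_0\).

Assume that \(\kappa\leq1/6\). By \eqref{eq:height} and convexity,
\(u(x_0)=\phi(t_0)\) for some \(t_0\) with
\(0\leq t_0-t_1\leq6\kappa\gamma D\leq D\). Hence
\[
A(\phi'(t_0))-A(s_0)=\int_{t_1}^{t_0}h\,dt\leq\kappa\gamma.
\]
At any point of \(B\) where \(v=\phi^{-1}(u)\) is defined, we have
\(v>0\), and \eqref{eq:onB} gives
\[
W_{T_1}(|\nabla u|)\leq u=W_{T_1}(\phi'(v)).
\]
So \(|\nabla v|\leq1\) at such a point. Along geodesics from \(x_0\) in
\(B\), the function \(v\) therefore stays below \(t_0+3D<T_1\), and it
is defined on all of \(B\).

If \(\kappa\leq\varepsilon_0\), Lemma~\ref{lem:three}(i) applies with
\(\varepsilon=\kappa\gamma\). In view of \eqref{eq:frozen}, it gives
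\(\gamma/(800k)\leq C_0\kappa\gamma\). This is a contradiction when
\(\kappa<1/(800kC_0)\).
\end{proof}

\begin{corollary}\label{cor:two}
Under the hypotheses of Theorem~\ref{thm:general}, let
\(s=|\nabla u(p)|\) and \(0<\sigma<s\). Suppose that
\[
\sigma\geq\frac{4\tau}\kappa\qquad\text{or}\qquad
A(s)-A(\sigma)\leq\frac{\kappa bR}4.
\]
Then
\begin{equation}\label{eq:two}
\int_\sigma^s\Lambda(r)\,dr\leq bu(p)+\frac{4k}\kappa\,\tau.
\end{equation}
\end{corollary}

\begin{proof}
Put \(T=\kappa R/2\), and choose \(t\in(0,T)\) with \(\phi_T'(t)=s\).
By Proposition~\ref{prop:comparison}, \(\phi_T(t)\leq u(p)\). Since
\(\phi_T(t)\geq\sigma t\) and \(A(s)-A(\sigma)>bt\), either assumption
implies \(t\leq T/2\). Thus \(h\leq b+2k/T\) on \([0,t]\), and
\[
\int_\sigma^s\Lambda(r)\,dr=\int_0^th\,\phi_T'\,dt'
\leq\left(b+\frac{2k}T\right)u(p).\qedhere
\]
\end{proof}

\section{The Cheng--Yau estimate}\label{sec:CY}

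\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take \(\sigma=4\tau/\kappa\) and \(C=4(1+k\theta)/\kappa\). Since
\(\Lambda\geq1/\theta\), we have
\(\int_\sigma^{C\tau}\Lambda\geq4k\tau/\kappa\). If
\(|\nabla u(p)|>C\tau\), subtract this inequality from \eqref{eq:two}.
\end{proof}

From now on \(\Lambda(s)=1+s^2=G'(s)\). Theorem~\ref{thm:general} then
reads
\begin{equation}\label{eq:rough}
G(|\nabla u(p)|)\leq bu(p)+G(C_1\tau),
\end{equation}
where \(C_1\geq1\) depends only on \(n\).

\begin{proof}[Proof of Corollary~\ref{cor:CY}]
The function \(G\) is superadditive, so \eqref{eq:rough} implies
\[
|\nabla u(p)|\leq C_1\tau+G^{-1}(bu(p)).
\]
As \(G^{-1}(t)\leq\min\{t,(3t)^{1/3}\}\), we get \eqref{eq:linear}.
Applied on balls of radius \(R/2\), this gives
\(|\nabla\log u|\leq2C_1/R+b\) on \(B_{R/2}(p)\). Integration along
geodesics from \(p\) yields the Harnack inequality.
\end{proof}

\section{The sharp local estimate}\label{sec:sharp}

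To pass from \eqref{eq:rough} to \eqref{eq:main}, the main case to
consider is that of a large gradient comparable to \(\tau\).

\begin{proposition}\label{prop:large}
For each \(N\geq1\) there are \(\tau_0\geq2\) and \(C\), depending only
on \(n\) and \(N\), with the following property. Under the hypotheses
of Theorem~\ref{thm:main}, put \(s=|\nabla u(p)|\). If
\[
\tau\geq\tau_0,\qquad \tau\leq s\leq N\tau,\qquad bu(p)\leq G(s),
\]
then \(G(s)\leq bu(p)+\tau^3/3+C\tau\log\tau\).
\end{proposition}

\begin{proof}
Rescale so that \(R=1\). Then \(u(p)=\tau\) and \(b\leq C\tau^2\). In
this proof constants may depend on \(n\) and \(N\), and \(\tau_0\) is
enlarged whenever necessary.

\emph{Step 1: a steep segment.}
If \(x\in B_{1/2}(p)\) and \(u(x)\leq2\tau\), then \eqref{eq:rough} on
\(B_{1/2}(x)\) gives \(|\nabla u(x)|\leq C\tau\). A continuity argument
along geodesics from \(p\) shows that
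\begin{equation}\label{eq:near}
|\nabla u|\leq C\tau,\qquad u\leq\tau+C/\tau
\qquad\text{on }\overline{B_{\tau^{-2}}(p)}.
\end{equation}
Let \(x_0\) maximize \(A(|\nabla u|)-\tau^5d(p,\cdot)\) on this closed
ball, where \(A(0)=-\infty\). Then \(|\nabla u(x_0)|\geq s\), and
\(d(p,x_0)\leq C\tau^{-3}\) by \eqref{eq:near}. Define \(D\) and \(L\)
by
\[
D=\frac{\varepsilon_0}{3\tau^5},\qquad
A(L)=A(|\nabla u(x_0)|)+\varepsilon_0.
\]
The ball \(B_{3D}(x_0)\) lies in \(B_{\tau^{-2}/2}(p)\), and
\(|\nabla u|\leq L\) on it. Also
\(KD^2\leq C\tau^{-6}\leq\varepsilon_0\). We apply
Lemma~\ref{lem:three}(ii) to \(\phi(t)=Lt\), for which \(h=0\) and
\(\Gamma=-K\). Since \(L\geq s\) and \(L/\Lambda(L)\leq1/\tau\), we
obtain \(x,y\in B_{\tau^{-2}/2}(p)\) whose distance \(d=d(x,y)\)
satisfies
\begin{equation}\label{eq:steep}
c\tau^{-5}\leq d\leq2\tau^{-5},\qquad
u(x)-u(y)\geq(s-C/\tau)\,d.
\end{equation}

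\emph{Step 2: a barrier centred at \(x\).}
Put \(\rho=1-\tau^{-2}\), so that
\(\overline{B_\rho(x)}\subset B_1(p)\). For \(\alpha\in\R\), define
\[
A(q(r))=\alpha-br-n\log r,\qquad \psi(r)=\int_0^rq(t)\,dt.
\]
The function \(q\) is decreasing, and it is \(O(\sqrt{\log(1/r)})\) as
\(r\to0\). The value \(\psi(\rho)\) increases continuously from \(0\)
to \(\infty\) with \(\alpha\). Choose \(\alpha\) so that
\(\psi(\rho)=u(x)\). We claim that
\begin{equation}\label{eq:barrier}
u+\psi(d(x,\cdot))\geq u(x)\qquad\text{on }\overline{B_\rho(x)}.
\end{equation}
Otherwise, as \(u>0\), the left side attains its minimum at a point
\(z\) with \(0<r:=d(x,z)<\rho\). By \eqref{eq:calabi}, we may replace
the distance by a smooth \(\tilde r\) with \(\Delta\tilde r(z)<b+n/r\).
At \(z\) we then have \(\nabla u=-q\nabla\tilde r\) and
\(\nabla^2u\geq-q\nabla^2\tilde r-q'\,d\tilde r\otimes d\tilde r\).
Thus
\[
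0=\Delta^\perp u+\Lambda(q)\nabla^2u(\nu,\nu)
\geq-q\Delta\tilde r-\Lambda(q)q'
=q\left(b+\frac nr-\Delta\tilde r\right)>0,
\]
which is impossible.

\emph{Step 3: the slopes of the barrier.}
By \eqref{eq:steep} and \eqref{eq:barrier}, \(\psi(d)/d\geq s-C/\tau\).
For \(0<r<d\), the definition of \(q\) gives
\[
q(r)^2\leq q(d)^2+2b(d-r)+2n\log(d/r).
\]
Averaging over \(r\), we get \((\psi(d)/d)^2\leq q(d)^2+bd+2n\). Since
\(bd\leq C\), there is a constant \(C'\) such that
\[
q(d)\geq s_*:=s-C'/\tau\geq\tau/2.
\]
At the other end, \(q(\rho)\leq\psi(\rho)/\rho\leq\tau+C/\tau\) by
\eqref{eq:near}. Finally,
\[
G(q(d))-G(q(\rho))=\int_d^\rho\left(b+\frac nr\right)q\,dr
\leq bu(x)+nq(d)\log\frac1d.
\]
As \(\log(1/d)\leq C\log\tau\), the function
\(t\mapsto G(t)-nt\log(1/d)\) is increasing for \(t\geq\tau/2\). We may
therefore replace \(q(d)\) by \(s_*\), and obtain
\[
G(s_*)\leq bu(x)+G(\tau+C/\tau)+C\tau\log\tau.
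\]
The proposition follows from the bounds
\[
G(s)\leq G(s_*)+C\tau,\qquad bu(x)\leq b\tau+C\tau,\qquad
G(\tau+C/\tau)\leq\frac{\tau^3}3+C\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(s=|\nabla u(p)|\). We may assume that \(s\geq\tau\) and
\(G(s)\geq bu(p)\), since otherwise \eqref{eq:main} is immediate. Let
\(N\geq2C_1\) be a large constant depending only on \(n\).

Suppose first that \(s\geq N\tau\). Then \(G(C_1\tau)\leq G(s)/2\), so
\eqref{eq:rough} gives \(G(s)\leq2bR\tau\). Hence
\[
1+\frac{s^2}3\leq\frac{2bR}N,\qquad \frac s\tau\leq2bR.
\]
In particular \(bR\geq N/2\). Take \(\sigma=\min\{\tau,1\}\). Using
\(\log s\leq s^2/2\), we find
\[
A(s)-A(\sigma)\leq\frac{s^2}2+\log\frac s\sigma
\leq s^2+\log(2bR)\leq\frac{6bR}N+\log(2bR)\leq\frac{\kappa bR}4,
\]
provided that \(N\) is large. Corollary~\ref{cor:two} now yields
\[
G(s)\leq G(\sigma)+bu(p)+C_n\tau\leq bu(p)+C_n\tau.
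\]

Fix such an \(N\), and suppose that \(s\leq N\tau\). If
\(\tau\geq\tau_0\), we apply Proposition~\ref{prop:large}. If
\(\tau\leq\tau_0\), then \(G(s)\leq G(N\tau)\leq C_n\tau\).
\end{proof}

\section{Rigidity and Liouville theorems}\label{sec:entire}

Put \(\eta=|\nabla u|^2/2\) and
\(\mathcal Lf=\Delta f+\nabla^2f(\nabla u,\nabla u)\). Since
\(\Delta u=-\ip{\nabla u}{\nabla\eta}\), the Bochner formula gives, as
in \cite[Lemma~2.3]{JZ},
\begin{equation}\label{eq:bochner}
\mathcal L\eta=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)-|\nabla\eta|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Inequality \eqref{eq:global} follows from \eqref{eq:main} as
\(R\to\infty\). Let \(F(w)=G^{-1}(bw)\), so that \(F'=b/\Lambda(F)\).
Then
\[
Q:=\eta-\tfrac12F(u)^2\leq0.
\]

Suppose that \(Q\) vanishes at some point. Near this point
\(s=|\nabla u|\) is positive. Put
\[
\lambda=\nabla^2u(\nu,\nu),\qquad
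\mathcal T=\nabla^2u-\lambda\left(\nu\otimes\nu
-\frac{\Lambda(s)}m\,g^\perp\right),
\]
where \(g^\perp=g-\nu\otimes\nu\). Because
\(\Delta^\perp u=-\Lambda(s)\lambda\), we have
\[
|\nabla^2u|^2=\lambda^2+\frac{\Lambda(s)^2\lambda^2}m+|\mathcal T|^2.
\]
Write \(\simeq\) for equality up to terms that are locally
\(O(|Q|+|\nabla Q|)\). Then \(s\simeq F(u)\) and
\(\nabla\eta\simeq FF'\nabla u\), whence
\[
\lambda\simeq\frac{bs}{\Lambda(s)},\qquad
|\nabla\eta|^2\simeq\lambda^2s^2.
\]
Moreover \(\mathcal Lu=0\) and \((FF')'=b^2(1-F^2)/\Lambda(F)^3\), so
\[
\mathcal L\left(\tfrac12F(u)^2\right)=(FF')'\Lambda(s)s^2
\simeq\lambda^2(1-s^2).
\]
Substitution in \eqref{eq:bochner} gives
\begin{equation}\label{eq:LQ}
\mathcal LQ\simeq|\mathcal T|^2+\Ric(\nabla u,\nabla u)+Ks^2
\geq|\mathcal T|^2.
\end{equation}
By the strong maximum principle, the zero set of \(Q\) is open. Hence
\(Q\equiv0\), and then \(\mathcal T\equiv0\) by \eqref{eq:LQ}.

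The function \(v=\phi_*^{-1}(u)\) therefore satisfies
\[
|\nabla v|=1,\qquad \nabla^2v=-\frac bm\,(g-dv\otimes dv).
\]
The flow of \(\nabla v\) is complete. It identifies \(M\) with
\(\R\times N\), where \(N=\{v=0\}\), and \(g\) with
\(dt^2+e^{-2bt/m}g_N\). The closed hypersurface \(N\) is complete. For
such a warped product, \(\Ric_g+Kg=\Ric_{g_N}\). So the curvature
hypothesis is equivalent to \(\Ric_{g_N}\geq0\).

Conversely, on this warped product \(u=\phi_*(t)\) solves
\eqref{eq:eh}, because \(e^{-bt}q_*e^{q_*^2/2}\) is constant. By
\eqref{eq:model}, it gives equality everywhere.
\end{proof}

For Theorem~\ref{thm:liouville} we need the following extension of a
theorem of Li \cite{Li}, taken from \cite[Proposition~22]{CGMR}. Let
\(M\) be complete with \(\Ric_g\geq0\), and let \(\mathcal A\) be a
symmetric, bounded and uniformly positive field of endomorphisms. If
\(w\) is bounded and \(\divg(\mathcal A\nabla w)\geq0\) on \(M\), then
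\begin{equation}\label{eq:mean}
\lim_{R\to\infty}\fint_{B_R(p)}w\dd=\sup_Mw.
\end{equation}
This formula is applied to minimal graphs of linear growth in
\cite{CGMR}. Here we combine it with the energy comparison with cones
from \cite[Lemma~2.2]{JZ}.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Put \(L=\sup_M|\nabla u|\). Since \(-u\) is also a solution, it
suffices to treat the first limit. The quotient is at most \(L\).
Suppose that it tends to some \(\ell<L\) along a sequence
\(R\to\infty\). Apply \eqref{eq:rough} to \(u-\inf_{B_R(p)}u+1\) on
\(B_{R/2}(x)\), with \(x\) fixed. In the limit we get
\(|\nabla u(x)|\leq2C_1\ell\). Thus \(L<\infty\).

Let \(w=e^\eta\) and \(\mathcal A=I+\nabla u\otimes\nabla u\). By
\eqref{eq:eh} and \eqref{eq:bochner},
\[
\divg(\mathcal A\nabla w)=w\left(\mathcal L\eta+2|\nabla\eta|^2\right)
\geq0.
\]
So \eqref{eq:mean} holds, with \(\sup_Mw=e^{L^2/2}\).

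Choose \(\ell'\) and \(\delta>0\) with \(\ell+\delta<\ell'<L\), and put
\[
\zeta=u(p)+\delta R-\ell'd(p,\cdot),\qquad
U=\{x\in B_R(p):\zeta(x)>u(x)\}.
\]
For large \(R\) in the sequence, \(U\) is relatively compact in
\(B_R(p)\). It contains the ball of radius \(\delta R/(L+\ell')\) about
\(p\). By Bishop--Gromov, \(\Vol(U)/\Vol(B_R(p))\) is bounded away from
zero, and \eqref{eq:mean} gives \(\fint_Uw\dd\to e^{L^2/2}\). On the
other hand, by convexity,
\[
e^{\ell'^2/2}-w\geq w\ip{\nabla u}{\nabla(\zeta-u)}
\qquad\text{almost everywhere in }U.
\]
The right side has integral zero over \(U\), by \eqref{eq:eh}. Hence
\(\fint_Uw\dd\leq e^{\ell'^2/2}\), a contradiction.
\end{proof}

\section{The remainder term}\label{sec:example}

We start from the longitude function on a large round sphere. We then
pinch the meridians in a very thin strip around the equator, so that
the flux is focused just before it reaches \(p\).

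\begin{proof}[Proof of Theorem~\ref{thm:example}]
Fix a number \(\omega\geq10\).

\emph{Step 1: a family of necks.}
Let \(S\) be the even solution of \(SS''=1/2\) with \(S(0)=1\). Then
\(S'^2=\log S\) and \((S^2)''\geq1\), so
\(S(t)\geq\max\{1,|t|/\sqrt2\}\). Let \(\chi\) be smooth, concave and
nondecreasing, with \(\chi(t)=t\) for \(t\leq\omega-1\) and
\(\chi(t)=\omega\) for \(t\geq\omega+1\). For \(\mu>0\) and \(c\in\R\),
the function
\[
F_{\mu,c}(t)=\chi\left(\mu S\left(\frac{t-c}\mu\right)\right)
\]
satisfies \(F_{\mu,c}F_{\mu,c}''\leq1/2\) and is nonincreasing for
\(t\leq c\). It equals \(\omega\) if \(\mu=\omega+1\), or if
\(|t-c|\geq c_1:=\sqrt2(\omega+1)\).

Put \(\mu_0=2e^{-4\omega^2}\), and define \(c_0\in(0,c_1)\) by
\(\mu_0S(c_0/\mu_0)=2\). For \(t\leq0\), the slope of
\(\mu_0S((t-c_0)/\mu_0)\) is at most \(-2\omega\). Hence
\begin{equation}\label{eq:neck}
F_{\mu_0,c_0}(0)=2,\qquad
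F_{\mu_0,c_0}(t)=\omega\quad\text{for }t\leq-1/2.
\end{equation}
Now increase \(c\) from \(c_0\) to \(c_1\), and afterwards increase
\(\mu\) from \(\mu_0\) to \(\omega+1\). Parametrized smoothly, this
gives a family \(F_\lambda\), \(0\leq\lambda\leq1\), with
\[
F_0=F_{\mu_0,c_0},\qquad F_1\equiv\omega,\qquad
F_\lambda\geq2\ \text{ on }(-\infty,0],\qquad
F_\lambda=\omega\ \text{ outside }[-c_1,2c_1].
\]
By compactness there are \(\delta\in(0,1)\) and \(C_\omega\) such that
\(F_\lambda\geq3/2\) on \((-\infty,\delta]\) and
\(|\partial_\lambda\log F_\lambda|\leq C_\omega\) everywhere. Since
\(3c_1<2\pi\omega\), we may regard \(F_\lambda\) as a function on
\(\R/2\pi\omega\mathbb Z\).

\emph{Step 2: a metric on the sphere.}
Choose \(y_0\in(0,1/10)\) with \((1+2\delta)\cos2y_0>1\). A logarithmic
cutoff provides a smooth even function \(\lambda(y)\in[0,1]\) that
vanishes near \(0\), equals \(1\) for \(|y|\geq y_0\), and satisfies
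\(|y\lambda'(y)|\leq1/(4C_\omega)\). Put \(f(t,y)=F_{\lambda(y)}(t)\)
and
\[
g_0=\cos^2y\,dt^2+f^2dy^2,\qquad
t\in\R/2\pi\omega\mathbb Z,\quad |y|<\pi/2.
\]
For \(|y|\geq y_0\) this is the round metric of radius \(\omega\), so
it extends smoothly to \(S^2\). For \(|y|\leq y_0\), its Gauss
curvature is
\[
\frac{\cos^2y-ff_{tt}-\sin y\cos y\,f_y/f}{f^2\cos^2y}
\geq\frac{\cos^2y-3/4}{f^2\cos^2y}>0.
\]

Let \(p=(0,0)\). We claim that the equatorial segment from \(p\) to
\((-1,0)\) is the only curve of length at most \(1\) joining \(p\) to
the meridian \(\{t=-1\}\). Along any curve from \(p\) of length at most
\(1\), we have \(Y:=\max|y|\leq1/5\) and \(|t|<2\). If the curve
reaches the meridian, then \(V:=\int|dt|\geq1\), and its squared length
is at least
\[
V^2\cos^2Y+\left(\int f\,|dy|\right)^2.
\]
If \(Y>2y_0\), then \(\int f|dy|\geq\omega(Y-y_0)\geq5Y\), and this
expression exceeds \(1\). If \(Y\leq2y_0\) and the curve enters
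\(\{t>\delta\}\), then \(V\geq1+2\delta\), and it again exceeds \(1\).
In the remaining case \(\int f|dy|\geq3Y/2\), which forces \(Y=0\) and
\(V=1\). This proves the claim.

\emph{Step 3: the solution.}
Put \(\ell=\log(\omega/f)\geq0\). For large \(\beta\), define
\(s=s(t,y)>0\) and a metric \(g_\beta\) by
\[
A(s)=A\left(\frac\beta{\cos y}\right)+\ell,\qquad
g_\beta=\frac{\beta^2}{s^2}\,dt^2+f^2dy^2.
\]
On \(\{|t|<2,\ |y|<1\}\), let \(u=\beta(1+t)\). Its gradient for
\(g_\beta\) has length \(s\), and
\(fse^{s^2/2}=\omega e^{A(\beta/\cos y)}\) does not depend on \(t\).
Therefore \(u\) is exponentially harmonic for \(g_\beta\).

Write \(s=\beta z/\cos y\). Then \(z\geq1\), with equality where
\(\ell=0\), and
\[
z^2=1+2\beta^{-2}(\ell-\log z)\cos^2y.
\]
By the implicit function theorem,
\begin{equation}\label{eq:expansion}
z=1+\beta^{-2}\ell\cos^2y+O(\beta^{-4}),\qquad
g_\beta=g_0-2\beta^{-2}\ell\cos^4y\,dt^2+O(\beta^{-4})
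\end{equation}
in \(C^2\) as \(\beta\to\infty\). So \(g_\beta\) is a smooth metric on
\(S^2\), of positive curvature when \(\beta\) is large.

Let \(R\) be the \(g_\beta\)-distance from \(p\) to the meridian
\(\{t=-1\}\). Then \(R\leq1\), because \(g_\beta\leq g_0\). For large
\(\beta\), the function \(u\) is defined and positive on \(B_R(p)\). By
Step~2, the geodesics realizing \(R\) converge in \(C^1\) to the
equatorial segment, and each has \(g_0\)-length at least \(1\). Put
\(\ell_0=\ell(p)=\log(\omega/2)\). From \eqref{eq:expansion} and
\eqref{eq:neck}, we obtain
\[
R\geq1-\beta^{-2}\left(\int_{-1}^0\ell(t,0)\,dt+o(1)\right)
\geq1-\beta^{-2}\left(\frac{\ell_0}2+o(1)\right).
\]
Consequently \(\tau=\beta/R\) and the gradient at \(p\) satisfy
\[
\beta\leq\tau\leq\beta+\frac{\ell_0/2+o(1)}\beta,\qquad
|\nabla u(p)|=\beta+\frac{\ell_0+o(1)}\beta.
\]
It follows that
\[
G(|\nabla u(p)|)-G(\tau)\geq
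\left(\frac12\log\frac\omega2-o(1)\right)\tau
\qquad\text{as }\beta\to\infty.
\]
To finish, choose first \(\omega\) and then \(\beta\) sufficiently
large.
\end{proof}

\end{document}
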